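\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vac}{K_{\mathrm{vac}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sutured TQFT with Integer and Twisted Coefficients]{Sutured TQFT as Exterior Algebra, with Integer and Twisted Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink showed that, over $\Z_2$, the sutured TQFT of Honda, Kazez and Mati\'c agrees with a theory built from exterior algebras of homology groups. He expected the same over $\Z$, and asked for a version with twisted coefficients. We prove the statement over $\Z$, construct the twisted version, and identify it with twisted sutured Floer homology. This gives a formula for the contact invariant of every dividing set, and an exact vanishing criterion over every integral domain. As an application, we determine when an invariant contact structure on a closed circle bundle is weakly fillable, provided its dividing set is neither empty nor a single contractible circle. This answers a question of Niederkr\"uger and Wendl.
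\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface whose boundary carries alternating positive and negative vertices $\al^{\pm}$. A \emph{dividing set} $K$ splits $\Sigma$ into a positive part $R^+(K)$ and a negative part $R^-(K)$, and determines an $S^1$-invariant contact structure $\xi_K$ on $S^1\times\Sigma$. The contact invariant of $\xi_K$ lies in the sutured Floer homology of $-(S^1\times\Sigma)$, taken with vertical sutures. Honda, Kazez and Mati\'c \cite{HKM} showed that gluing surfaces induces maps on these groups which preserve contact invariants. The whole package is called a \emph{sutured TQFT}.

Fink \cite{Fink} found an elementary model. His group is the exterior algebra $\Lambda H_1(\Sigma,\al^+)$. His contact element is the top exterior power of $H_1(R^+(K),\al^+)$, unless $K$ has an \emph{isolated} region (one that misses $\partial\Sigma$), in which case it is zero. He proved that the two theories are equivalent over $\Z_2$.

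Reduction mod $2$ loses a good deal. Massot \cite{Massot} showed that integer coefficients distinguish infinitely many dividing sets on an annulus, and that twisted coefficients distinguish still more. Twisted invariants can also be non-zero in the presence of isolated regions, so Fink's definition does not carry over as it stands. In this paper we compute the theory with integer and with twisted coefficients.

\subsection{Summary of the construction}

Let $\LL_\Sigma=\Z[H_1(\Sigma)]$, and take all homology with local coefficients in $\LL_\Sigma$. Our module is $\Lambda H_1(\Sigma,\al^+;\LL_\Sigma)$. Given $K$, choose a set $T$ with one point in each isolated positive region. The module $H_1(R^+(K),\al^+\cup T;\LL_\Sigma)$ is free; let $\omega$ generate its top exterior power. We put
\begin{equation}\label{eq:formula}
c^X(K)=\iota_T\,\omega\ \in\ \Lambda H_1(\Sigma,\al^+;\LL_\Sigma),
\end{equation}
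where $\iota_T$ is the interior product with the boundary maps at the points of $T$. Gluing maps are defined by a similar formula (Definition \ref{defi:X}).

\subsection{Main results}

Fink expected our first theorem and reported having a sketch of a proof. To our knowledge no proof has appeared.

\begin{theorem}\label{thm:Z}
Over $\Z$, the sutured Floer TQFT is equivalent to Fink's exterior TQFT. That is, there are isomorphisms
$$H_\Sigma: SFH(-(S^1\times\Sigma);\Z)\to\Lambda H_1(\Sigma,\al^+)$$
which preserve every contact element up to sign, and commute with every gluing map up to one overall sign.
\end{theorem}

The second theorem answers his question about twisted coefficients. We identify $H_1(\Sigma)$ with $H_2(S^1\times\Sigma)$ by $\gamma\mapsto\pm[S^1\times\gamma]$. The sign is a convention, the same for all $\Sigma$, which is fixed in the proof.

\begin{theorem}\label{thm:tw}
There are isomorphisms of graded $\LL_\Sigma$-modules
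$$H_\Sigma: SFH(-(S^1\times\Sigma);\LL_\Sigma)\to\Lambda H_1(\Sigma,\al^+;\LL_\Sigma)$$
which take the twisted contact invariant of every $\xi_K$ to the element \eqref{eq:formula}, up to a unit. They commute with all gluing maps, up to a unit on each homogeneous summand.
\end{theorem}

The twisted exterior gluing maps are themselves defined only up to a unit on each summand. Both theorems come from a uniqueness result for abstract sutured TQFTs, Theorem \ref{thm:unique}.

\begin{corollary}\label{cor:vanish}
Let $\kk$ be an integral domain and $\theta:H_1(\Sigma)\to\kk^\times$ a homomorphism. The contact invariant of $\xi_K$ with coefficients twisted by $\theta$ is non-zero if and only if $\theta$ is non-trivial on every isolated region of $K$.
\end{corollary}

We apply this to closed manifolds. Let $Y\to B$ be an oriented circle bundle, of any Euler number, over a closed connected oriented surface. A non-empty multicurve $\Gamma$ which splits $B$ into a positive and a negative part determines an invariant contact structure $\xi_\Gamma$, tangent to the fibers exactly over $\Gamma$ \cite{Lutz}.

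\begin{theorem}\label{thm:closed}
Suppose that $\Gamma$ is not a single contractible circle. The following are equivalent:
\begin{enumerate}
\item the contact invariant of $\xi_\Gamma$ in $\widehat{HF}(-Y;\Z[H_2(Y)])$ is non-zero;
\item every component of $B\setminus\Gamma$ contains a simple closed curve that does not separate $B$;
\item $\xi_\Gamma$ is weakly symplectically fillable.
\end{enumerate}
\end{theorem}

The standard $S^1\times S^2$ shows that the hypothesis on $\Gamma$ is needed. Niederkr\"uger and Wendl \cite{NW} proved (3) when no component of $\Gamma$ separates. For trivial bundles, they also showed that a planar region bounded by separating, non-contractible curves obstructs (3). Their Question 1 asks about the mixed case, and Theorem \ref{thm:closed} answers it. Strong fillability was classified in \cite[Theorem 1.21]{LVW}.

The closest earlier work on the TQFT is due to Massot and Mathews. Over $\Z$, Massot \cite{Massot} proved that an isolated region forces vanishing. Mathews identified the theory on disks with a Fock space \cite{M1}, and treated annuli and punctured tori \cite{M2}. With twisted coefficients, the modules were computed in \cite{Massot, M4}, and the invariants on the simplest annulus in \cite{Massot}. Ghiggini and Honda \cite{GH} found the effect of a Lutz twist. Mathews \cite{M4} established the axioms of the twisted theory and left its computation for later work. We use his quadrangulations and elementary morphisms \cite{M3} throughout. Exterior powers of twisted homology are familiar from TQFTs for the Alexander polynomial; see \cite{FM}, and \cite{MR} for the sutured setting.

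\subsection{Further questions}

We do not determine when the \emph{untwisted} invariant of a closed $\xi_\Gamma$ vanishes, nor the twisted invariant when $\Gamma$ is one contractible circle. It would also be interesting to extend Theorem \ref{thm:closed} to Seifert manifolds.

\subsection{Organization}

Section \ref{sec:not} collects the topology of sutured surfaces, and Section \ref{sec:X} defines the twisted exterior theory. Section \ref{sec:unique} proves uniqueness, Theorem \ref{thm:tw} and Corollary \ref{cor:vanish}. Section \ref{sec:Z} settles the remaining signs in Theorem \ref{thm:Z}. Section \ref{sec:closed} treats circle bundles.

\section{Sutured Surfaces, Morphisms, and Quadrangulations}\label{sec:not}

\subsection{Sutured surfaces and dividing sets}

A \emph{sutured surface} is a compact oriented surface $\Sigma$, possibly empty, with no closed components, and with a positive even number of \emph{vertices} on each boundary circle. The vertices belong alternately to $\al^+$ and $\al^-$. The boundary arcs between consecutive vertices are \emph{edges}, and their midpoints are \emph{sutures}. The sutures cut $\partial\Sigma$ into $A^+\supset\al^+$ and $A^-\supset\al^-$. We write $D_N$ for the disk with vertices $\al_1,\dots,\al_{2N}$, the odd ones positive, and call $D_2$ a \emph{square}.

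A \emph{dividing set} is a properly embedded $1$-manifold $K$ which is the common frontier of complementary subsurfaces $R^\pm(K)$ with $R^\pm(K)\cap\partial\Sigma=A^\pm$. The components of $R^\pm(K)$ are its \emph{regions}. For connected $\Sigma$ we set
$$\deg K=|\al^+|-\chi(R^+(K)).$$
In general $\deg K\in\Z^{\pi_0(\Sigma)}$ records this number for each component. The \emph{vacuum} $\vac$ is the dividing set whose positive regions are small half-disks about the positive vertices. A \emph{chord diagram} is a dividing set on a disk with no closed components. A square has two chord diagrams, of degrees $0$ and $1$.

\subsection{Morphisms}

\begin{defi}
A \emph{morphism} $f:\Sigma\to\Sigma'$ is an orientation-preserving embedding of $\Sigma$ in the interior of $\Sigma'$, together with a dividing set $J$ on $\Sigma'\setminus\operatorname{int}\Sigma$. Here the complement carries the signed vertices of both surfaces. Morphisms are taken up to isotopy.
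\end{defi}

Morphisms compose by taking unions, and the identity is a collar with a product dividing set. A dividing set $K$ is a morphism $\emptyset\to\Sigma$, and $f(K)=K\cup J$. The degree of $f(K)$ depends only on $f$ and $\deg K$. A diffeomorphism, or a gluing of edges as in \cite{Fink}, becomes a morphism once we shrink $\Sigma$ away from its boundary.

The \emph{elementary} morphisms are the diffeomorphisms and the following.
\begin{itemize}
\item A \emph{birth} adds a component $D_1$ with its single chord.
\item A \emph{simple gluing} identifies two edges that have no common vertex.
\item A \emph{cup} at a vertex $v$ is a collar with one extra chord, both of whose ends lie on the new boundary near $v$. It replaces $v$ by three vertices, and the chord cuts off the middle one.
\item A \emph{cap} at a vertex $y$, on a circle with at least four vertices, is a collar in which the two sutures of $\Sigma$ next to $y$ are joined. Equivalently, it folds together the two edges at $y$.
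\item A \emph{zip} identifies the two edges of a circle with two vertices.
\end{itemize}

As observed in \cite{M3}, every morphism is a composite of elementary ones. Indeed, cut $\Sigma'\setminus\operatorname{int}\Sigma$ into disks along arcs that join vertices of opposite sign and are transverse to $J$. Place a new vertex between any two consecutive intersection points. The disks, with their dividing sets, arise from births, cups and caps. Regluing the edges one pair at a time uses simple gluings, caps and zips.

For any vertex $y$ there is also a Temperley--Lieb morphism $u_y:\Sigma\to\Sigma$. It is a collar with a chord around $y$ on the inner boundary, a chord around $y$ on the outer boundary, and product strands elsewhere.

\subsection{Quadrangulations}

A \emph{quadrangulation} is a family of arcs from $\al^+$ to $\al^-$, with disjoint interiors, which cuts every component other than $D_1$ into squares. Quadrangulations always exist \cite{Fink, M3}. A dividing set is \emph{basic} if it restricts to a chord diagram on each piece.

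For connected $\Sigma$, a \emph{cut system} is a family of such arcs which cuts $\Sigma$ into one disk. We obtain one from a quadrangulation by deleting the arcs in a spanning tree of the dual graph. Regluing arcs of either kind of family is a composite of simple gluings.

\begin{lemma}\label{lem:quad}
Let $f:\Sigma\to\Sigma'$ be elementary.
\begin{enumerate}
\item Unless $f$ is a cap or a zip, it sends the basic dividing sets of some quadrangulation of $\Sigma$ injectively to those of a quadrangulation of $\Sigma'$. For a simple gluing this is a bijection.
\item If $f$ is a cap or a zip, then $fs=\id$ for a composite $s:\Sigma'\to\Sigma$ of morphisms as in (1). Moreover, $\Sigma$ has a quadrangulation such that, for each basic $K$, either $K=s(K')$ for some $K'$, or $f(K)$ has a contractible closed component.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, since a cup amounts to attaching a square with a chord diagram along one edge.

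For a cap at $y$, let $y'$ be an adjacent vertex. Choose a quadrangulation in which one square contains the three edges that meet $y$ or $y'$. Every basic dividing set then has a chord cutting off $y$ or a chord cutting off $y'$. Take $s$ to be the cup that creates the latter.

For a zip, $\Sigma$ is obtained by attaching to one edge of $\Sigma'$ an annulus with two vertices on each boundary circle. Cut this annulus into two squares. One of its four basic dividing sets consists of two arcs running across it; let $s$ attach the annulus with this dividing set. The other three contain an arc with both ends on the zipped circle, which becomes a contractible closed curve.
\end{proof}

\section{The Twisted Exterior Assignments}\label{sec:X}

\subsection{Modules and gluing maps}

Let $\kk$ be a commutative ring. A character $\theta:H_1(\Sigma)\to\kk^\times$ determines a rank one local system, which we use for all homology groups in this section.

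Suppose that a finite set $S$ meets every component of a compact surface $P$ with no closed components. Then $(P,S)$ is homotopy equivalent to a graph relative to its vertex set. So $H_1(P,S;\theta)$ is free of rank $|S|-\chi(P)$, and its formation commutes with change of rings. Let $\omega_{P,S}$ generate its top exterior power.

For $s\in S$, the boundary map at $s$ is a functional on $H_1(P,S;\theta)$, defined up to a unit. Let $\iota_s$ be the corresponding interior product, and put $\iota_T=\prod_{s\in T}\iota_s$. If $S\setminus T$ still meets every component, we have a split exact sequence
$$0\to H_1(P,S\setminus T;\theta)\to H_1(P,S;\theta)\to\kk^T\to0.$$
In that case $\iota_T$ has image $\Lambda H_1(P,S\setminus T;\theta)$, and takes $\omega_{P,S}$ to a unit multiple of $\omega_{P,S\setminus T}$.

We write $x\doteq y$ when two elements differ by a unit. For maps out of a graded module, $\doteq$ means that they differ by a unit on each homogeneous summand.

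\begin{defi}\label{defi:X}
Let $X(\Sigma;\theta)=\Lambda H_1(\Sigma,\al^+;\theta)$, graded by the exterior degree on each component of $\Sigma$.

Let $f:\Sigma\to\Sigma'$ be a morphism, let $P=R^+(J)$, and let $\theta$ be a character of $H_1(\Sigma')$. Choose a finite set $S\subset P$ which contains $\al^+\cup\al'^+$ and meets every component of $P$, with its other points in the interior of $P$. Define
$$\Phi^X_f:X(\Sigma;\theta|_\Sigma)\to X(\Sigma';\theta),\qquad
\Phi^X_f(x)=\iota_{S\setminus\al'^+}\left(\omega_{P,S}\wedge x\right),$$
where the product is taken in $\Lambda H_1(\Sigma',S;\theta)$. Finally, put $c^X(K)=\Phi^X_K(1)$.
\end{defi}

\begin{prop}\label{prop:X}
The maps $\Phi_f^X$ are well defined up to $\doteq$, and satisfy $\Phi^X_{\id}\doteq\id$ and $\Phi^X_{gf}\doteq\Phi^X_g\Phi^X_f$. The element $c^X(K)$ has degree $\deg K$. The contact elements of the basic dividing sets of any quadrangulation form a basis.

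If $\kk=\Z$ and $\theta$ is trivial, these statements hold with one overall sign in place of $\doteq$, and the contact elements and gluing maps are those of \cite{Fink}.
\end{prop}

\begin{proof}
Adding a point $s$ to $S$ has no effect, since $\iota_sx=0$ and $\iota_s\omega_{P,S\cup\{s\}}\doteq\omega_{P,S}$. An automorphism of the local system is a unit on each component of $\Sigma$, so it acts by a unit on each homogeneous summand.

For the identity, $\omega_{P,S}$ is the product $e$ of the collar arcs that join inner to outer positive vertices. Let $x'$ be the result of extending $x$ along these arcs. Then $e\wedge x=e\wedge x'$, and contracting at the inner vertices leaves $x'$.

For a composite, let $(P',S')$ be the data for $g$. The pairs $(P,S)$ and $(P',S')$ intersect in the acyclic pair $(A'^+,\al'^+)$. Mayer--Vietoris therefore gives $\omega_{P\cup P',S\cup S'}\doteq\omega_{P',S'}\wedge\omega_{P,S}$. The set $T=S\setminus\al'^+$ is disjoint from $S'$, so
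$$\omega_{P',S'}\wedge\iota_T(\omega_{P,S}\wedge x)=\pm\iota_T(\omega_{P',S'}\wedge\omega_{P,S}\wedge x).$$
This proves the composition law. None of these signs depends on $x$.

The degree of $c^X(K)$ is $|S|-\chi(R^+(K))-|S\setminus\al^+|=\deg K$, computed on each component. Given a quadrangulation, $\Sigma$ retracts to the graph with vertex set $\al^+$ whose edges are the positive diagonals of the squares. If $K$ is basic, then $R^+(K)$ retracts to the subgraph given by the squares of degree $1$. So the basic contact elements are the monomials in the diagonals.

Now let $\theta$ be trivial. If $s$ is the only point of $S$ in an isolated positive region, the boundary map at $s$ vanishes on $H_1(R^+(K),S)$, and so $c^X(K)=0$. If there is no such region, take $S=\al^+$. In both cases we get Fink's element.

For a gluing with quotient map $\phi$, take $S$ to consist of the inner positive vertices and $\phi(\al^+)$. Then $\omega_{P,S}$ is again the product of the collar arcs. Contracting at the inner vertices gives $\phi_*x$. It remains to contract at the points of $\phi(\al^+)$ in the interior, which is Fink's definition.
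\end{proof}

\subsection{Vanishing}

\begin{prop}\label{prop:vanish}
If $\kk$ is an integral domain, then $c^X(K)\ne0$ if and only if $\theta$ is non-trivial on every isolated region of $K$.
\end{prop}

\begin{proof}
The modules are free, so we may replace $\kk$ by its field of fractions. Put $T=S\setminus\al^+$, and consider the exact sequence
$$0\to H_1(R^+,\al^+;\theta)\to H_1(R^+,S;\theta)\to\kk^T\to H_0(R^+,\al^+;\theta)\to0.$$
The last term vanishes exactly when $\theta$ is non-trivial on each isolated positive region. If it does not vanish, the boundary maps at $T$ are linearly dependent, and $c^X(K)=0$.

If it vanishes, $\iota_T\omega_{R^+,S}$ generates the top exterior power of $H_1(R^+,\al^+;\theta)$. So $c^X(K)\neq0$ exactly when this space injects into $H_1(\Sigma,\al^+;\theta)$. As in \cite{Fink}, excision and duality identify the kernel with
$$H_2(\Sigma,R^+;\theta)\cong H_2(R^-,K;\theta)\cong H^0(R^-,A^-;\theta).$$
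This vanishes exactly when $\theta$ is non-trivial on each isolated negative region.
\end{proof}

\subsection{Examples}

Let $C$ be a simple closed curve in $R^-(K)$, and form $K_C$ by making an annular neighborhood of $C$ positive. The new region contributes a loop based at a point $s$, whose boundary is $(\theta(C)-1)s$. Hence
\begin{equation}\label{eq:lutz}
c^X(K_C)\doteq(\theta(C)-1)\,c^X(K).
\end{equation}

Next, take an annulus with one positive vertex on each boundary circle, and holonomy $t$. Let $\beta_1$ be an arc from the outer to the inner positive vertex, and $\beta_2$ a loop at the outer one. The two dividing sets of degree $1$ that consist of a core circle and two boundary-parallel arcs have contact elements $\beta_2$ and $\beta_2+(t-1)\beta_1$. These coincide at $t=1$; compare \cite{Massot}.

\section{Uniqueness, and the SFH and Exterior TQFTs}\label{sec:unique}

\subsection{Axioms}

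We write $H_1(\Sigma)$ multiplicatively. The units of $\LL_\Sigma$ are then the elements $\pm h$ with $h\in H_1(\Sigma)$.

\begin{defi}\label{defi:tqft}
A \emph{twisted sutured TQFT} assigns to each $\Sigma$ a $\Z^{\pi_0(\Sigma)}$-graded $\LL_\Sigma$-module $V(\Sigma)$, with $V(\emptyset)=\Z$. To each morphism $f:\Sigma\to\Sigma'$ it assigns a linear map $\Phi_f:V(\Sigma)\otimes_{\LL_\Sigma}\LL_{\Sigma'}\to V(\Sigma')$, defined up to $\doteq$. With $c(K)=\Phi_K(1)$, we require that
\begin{enumerate}
\item $\Phi_{\id}\doteq\id$ and $\Phi_{gf}\doteq\Phi_g\Phi_f$;
\item $c(K)$ is homogeneous of degree $\deg K$;
\item for every quadrangulation, the contact elements of the basic dividing sets form a basis.
\end{enumerate}
An \emph{integral sutured TQFT} is defined in the same way, with $\Z$ in place of $\LL_\Sigma$ and one overall sign in place of $\doteq$.
\end{defi}

We suppress changes of rings from now on. For $r\in\Z$, the characters $\theta(h)=h^r\in\LL_\Sigma$ give a twisted sutured TQFT $\cX_r$, by Proposition \ref{prop:X}. The theory in Theorem \ref{thm:tw} is $\cX_1$. We use the following known result, with the orientation conventions of its sources.

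\begin{theorem}[\cite{HKM, GH, M4}]\label{thm:input}
The sutured Floer homology of $-(S^1\times\Sigma)$, with the gluing maps induced by the contact structures $\xi_J$, is an integral sutured TQFT over $\Z$. Over $\Z[H_2(S^1\times\Sigma)]$ it is a twisted sutured TQFT. In both cases $c(K)$ is the contact invariant of $\xi_K$.
\end{theorem}

Over $\Z$, the maps and their naturality are \cite[Theorem 1.1]{HKM}, and axiom (1) is proved in Section 6 of that paper. Axioms (2) and (3) come from its Section 7, in particular Lemma 7.9; see also \cite{M1}. (If the complement of $\Sigma$ has components that miss $\partial\Sigma'$, the target in \cite{HKM} has extra factors $\widehat{HF}(S^1\times S^2)$, and one takes the coefficient of their contact class.) The twisted maps are constructed in \cite[Theorem 12]{GH}, and the twisted axioms follow from \cite[Theorem 1.1]{M4}.

Call an isomorphism $H:V(\Sigma)\to X(\Sigma;\theta)$ a \emph{matching} if $Hc(K)\doteq c^X(K)$ for all $K$. A matching preserves degrees.

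\begin{theorem}\label{thm:unique}
Every twisted sutured TQFT is equivalent to $\cX_r$ for some $r\in\Z$. That is, there are matchings $H_\Sigma$ onto the modules of $\cX_r$ such that $H_{\Sigma'}\Phi_f\doteq\Phi_f^XH_\Sigma$ for every morphism $f$.
\end{theorem}

Over $\Z_2$, Fink proves uniqueness by induction with the bypass relation. Here that relation has unknown units as coefficients. We control them on disks with a Clifford algebra. We then show that a single unit, measured on an annulus, controls all the others. Fix a twisted sutured TQFT $V$.

\subsection{Rigidity}

If $K$ has a contractible closed component, then $c(K)=0$. To see this, choose a disk which contains an innermost such component and a short arc of a neighboring one. Then $K$ is the image of a dividing set of degree $\pm1$ on $D_1$, while $V(D_1)$ lies in degree $0$.

By Lemma \ref{lem:quad}, simple gluings induce isomorphisms and cups induce injections.

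\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item Let $\kk$ be an $\LL_\Sigma$-algebra, and let $P,P'$ be $\kk$-linear maps from $V(\Sigma)\otimes\kk$ to a $\kk$-module. If $P$ is injective and $P'c(K)\doteq Pc(K)$ for all $K$, then $P'\doteq P$.
\item Let $f:\Sigma\to\Sigma'$ be elementary, and let $H_\Sigma,H_{\Sigma'}$ be matchings onto the modules of $\cX_r$. Then $H_{\Sigma'}\Phi_f\doteq\Phi^X_fH_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The disk $D_3$ has three chord diagrams of degree $1$, and any two of them are basic for a common quadrangulation. So any two of their contact elements are a basis in degree $1$, and the three satisfy a relation with unit coefficients.

Quadrangulate $\Sigma$, and write $P'c(K)=\lambda_KPc(K)$ for basic $K$. Suppose that $K$ and $K'$ differ by exchanging the degrees $0$ and $1$ of two adjacent squares. Those squares form a copy of $D_3$, so some combination of $c(K)$ and $c(K')$ with unit coefficients is a contact element. Since $P$ is injective, $\lambda_K=\lambda_{K'}$. Such exchanges connect all basic dividing sets of a given degree.

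(2) The map $P'=H_{\Sigma'}^{-1}\Phi^X_fH_\Sigma$ agrees with $\Phi_f$ on contact elements, up to units. Unless $f$ is a cap or a zip, $\Phi_f$ is injective and (1) applies. Otherwise take $s$ from Lemma \ref{lem:quad}. Since $\Phi_f\Phi_s\doteq\id$, part (1) gives $P'\Phi_s\doteq\Phi_f\Phi_s$. Both $P'$ and $\Phi_f$ kill the basic contact elements that do not come from $s$. Distinct degrees remain distinct under $s$, so $P'\doteq\Phi_f$.
\end{proof}

\subsection{Disks}

On a disk the ring is $\Z$ and we write $X(D_N)$ for the exterior algebra. The next proof rests on the familiar description of the Temperley--Lieb algebra at loop value $0$ by free fermions. See \cite{M1} for another treatment of disks.

\begin{prop}\label{prop:disk}
There is a matching $V(D_N)\to X(D_N)$.
\end{prop}

\begin{proof}
We may assume $N\ge2$. Let $U_i$ represent the map induced by $u_i=u_{\al_i}$. Let $W_i$ be the span of the contact elements that have a chord cutting off $\al_i$. Since $u_iu_{i\pm1}$ fixes such a dividing set, $W_i$ is the image of $U_i$. Also $U_iW_i=0$, because a closed loop appears. The quadrangulation used for a cap in Lemma \ref{lem:quad} gives $V(D_N)=W_i+W_{i\pm1}$. Hence $W_{i\pm1}=U_{i\pm1}W_i$.

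The relation $u_iu_{i+1}u_i=u_i$ shows that $U_iU_{i+1}$ acts by a sign on each homogeneous part of $W_i$. Starting from $U_1$, change the signs of $U_2,\dots,U_{2N-2}$ in turn, degree by degree, so that $U_iU_{i+1}$ is the identity on $W_i$. Then $U_{i+1}U_i$ is the identity on $W_{i+1}=U_{i+1}W_i$. Writing $E_{ij}=U_iU_j+U_jU_i$, we obtain
$$U_i^2=0,\qquad E_{i,i+1}=1.$$

We claim that $E_{ij}=0$ for $i+2\le j\le2N-2$, and use induction on $j-i$. In any associative algebra,
$$[U_{j-1},E_{ij}]+[U_i,E_{j-1,j}]+[U_j,E_{i,j-1}]=0.$$
The last two terms vanish, because $E_{j-1,j}$ and $E_{i,j-1}$ are scalars. So $E_{ij}$ commutes with $U_{j-1}$. Now $U_i$ preserves $W_j$, and therefore $E_{ij}$ kills $W_j$. It then kills $W_{j-1}=U_{j-1}W_j$ too, which proves the claim.

The element $c(\vac)$ is killed by $U_i$ for odd $i$. Apply any word in $U_1,\dots,U_{2N-2}$ to it. The relations above rewrite the result, with coefficients independent of the theory, as a combination of the $2^{N-1}$ elements
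$$U_{i_1}\cdots U_{i_k}c(\vac),\qquad i_1<\dots<i_k\le 2N-2\text{ all even}.$$

Every chord diagram is obtained from $\vac$ by such a word. Indeed, if we encode diagrams by strings of brackets, $u_i$ turns a pair $)($ in positions $i,i+1$ into $()$. These moves produce every balanced string from $()()\cdots()$.

So the displayed elements span a free module of rank $2^{N-1}$, and are a basis. The same holds in $X(D_N)$, and the map taking one basis to the other is a matching.
\end{proof}

Fix such a matching $H_D$ for each sutured disk $D$. Let $\cA$ be a cut system on a connected surface $\Sigma$, with regluing morphism $\sigma_\cA:D\to\Sigma$. For any character $\theta:H_1(\Sigma)\to\LL_\Sigma^\times$, we get an isomorphism
$$H_\cA=\Phi^X_{\sigma_\cA}\,H_D\,\Phi_{\sigma_\cA}^{-1}:V(\Sigma)\to X(\Sigma;\theta).$$
It has two properties.
\begin{enumerate}
\item[(a)] If $K$ meets each arc of $\cA$ once, then $H_\cA c(K)\doteq c^X(K)$.
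\item[(b)] Let $f:\Sigma\to\Sigma'$ be a composite of cups and caps, and use the same character on both surfaces. Suppose that $f\sigma_\cA=\sigma_{\cA'}f_0$, where $f_0$ is a composite of cups and caps between disks. Then $H_{\cA'}\Phi_f\doteq\Phi^X_fH_\cA$.
\end{enumerate}
Property (a) holds because $K$ comes from $D$. Property (b) follows from Lemma \ref{lem:rigid}(2), applied to the factors of $f_0$.

\subsection{Annuli}

Let $N_{m,n}$ be the annulus with $2m$ outer and $2n$ inner vertices, and let $t$ be the class of its outer boundary. Take arcs $a,a'$ from one negative inner vertex to positive outer vertices, so that $a$, $a'$ and two consecutive outer edges bound a square $Q$. The rest of the annulus is a disk $E\cong D_{m+n}$. Each of $a$ and $a'$ is a cut system by itself.

\begin{prop}\label{prop:annulus}
There is a unit $\mu(t)=\pm t^r$, depending only on $V$, with the following property. If $\theta(t)=\mu(t)$, then $H_a\doteq H_{a'}$ on $N_{m,n}$ for all $m,n\geq1$.
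\end{prop}

\begin{proof}
First fix any $\theta$, and put $G=H_{a'}H_a^{-1}$. The gluing $Q\sqcup E\to N_{m,n}$ splits $X(N_{m,n};\theta)$ into summands of bidegree $(i,j)$, where $i\in\{0,1\}$ and $0\le j\le m+n-1$. By (a) and Lemma \ref{lem:rigid}(1), $G$ acts on each summand by a unit $\psi(i,j)$. Put
$$\lambda_{m,n}(k)=\psi(1,k-1)/\psi(0,k),\qquad1\le k\le m+n-1.$$
These ratios do not depend on the representatives of $H_a$ and $H_{a'}$. They all equal $1$ exactly when $H_a\doteq H_{a'}$.

Insert a cup in a corner of $E$. Property (b) applies to both $a$ and $a'$, so the induced injection commutes with $G$ up to $\doteq$. It raises $j$ by $1$ at a positive corner, and preserves $j$ at a negative corner. There are corners of both signs on the inner circle, and a positive corner on the outer circle. Hence
$$\lambda_{m,n}(k)=\lambda_{m,n+1}(k)=\lambda_{m,n+1}(k+1)=\lambda_{m+1,n}(k+1).$$
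It follows that all the $\lambda_{m,n}(k)$ equal a single unit $\lambda$.

Now vary $\theta$. It enters $H_a$ and $H_{a'}$ only through $\Phi^X_{\sigma_a}$ and $\Phi^X_{\sigma_{a'}}$. These maps are induced by trivializing the local system on the annulus cut along $a$, and along $a'$, respectively. If the two trivializations agree on $E$, they differ on $Q$ by $\theta(t)^{\pm1}$. Thus $\lambda=\lambda_0\theta(t)^{\pm1}$, where the unit $\lambda_0$ and the exponent do not depend on $\theta$. Let $\mu(t)$ be the value of $\theta(t)$ that makes $\lambda=1$.
\end{proof}

\subsection{General surfaces}

Let $\cA$ be a cut system on $\Sigma$. For $a\in\cA$, cutting along $\cA\setminus\{a\}$ leaves an annulus; let $t_a$ be the class of its core. These classes form a basis of $H_1(\Sigma)$, so we may define a character by $\theta_\cA(t_a)=\mu(t_a)$. The orientations of the cores do not matter, since $\mu(t^{-1})=\mu(t)^{-1}$.

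\begin{prop}\label{prop:general}
The map $H_\cA:V(\Sigma)\to X(\Sigma;\theta_\cA)$ is a matching.
\end{prop}

\begin{proof}
Make $K$ transverse to $\cA$. We prove that $H_\cA c(K)\doteq c^X(K)$ by induction on $|K\cap\cA|$, for all triples $(\Sigma,\cA,K)$ at once. Each arc meets $K$ an odd number of times. By (a), we may assume that some arc $a$ meets it at least three times.

Let $v$ be the positive end of $a$, and $q$ the negative end. Counting from $v$, choose $w\in a$ between the second and third intersection points. Slit $\Sigma$ open along $a$ from $v$ to $w$. This gives a sutured surface $\tilde\Sigma$ with four new edges. Their consecutive vertices are $v_1,y_1,w,y_2,v_2$, of which $v_1,w,v_2$ are positive.

Closing the slit is a composite $z:\tilde\Sigma\to\Sigma$ of two caps, and $K=z(\tilde K)$ for a dividing set $\tilde K$. Replacing $a$ by its remaining part $\tilde a$, from $w$ to $q$, gives a cut system $\tilde\cA$ on $\tilde\Sigma$. It meets $\tilde K$ in two fewer points, so the inductive hypothesis applies to it.

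Let $\tilde a'$ run from $v_1$ to $q$, closely parallel to the slit and to $\tilde a$. Let $\tilde\cA'$ be $\tilde\cA$ with $\tilde a'$ in place of $\tilde a$. Under $H_1(\tilde\Sigma)=H_1(\Sigma)$, all three cut systems define the same character.

The arcs $\tilde a,\tilde a'$ and the edges $v_1y_1,y_1w$ bound a square. So cutting $\tilde\Sigma$ along the other arcs gives the configuration of Proposition \ref{prop:annulus}. Regluing those arcs, we find $H_{\tilde\cA}\doteq H_{\tilde\cA'}$.

No arc of $\tilde\cA'$ ends at $y_1$, $w$ or $y_2$, and closing the slit takes $\tilde\cA'$ to a cut system isotopic to $\cA$. So the slit can equally be closed on the cut-open disk, and (b) gives $H_\cA\Phi_z\doteq\Phi_z^XH_{\tilde\cA'}$. Therefore
$$H_\cA c(K)\doteq\Phi^X_zH_{\tilde\cA'}c(\tilde K)\doteq\Phi^X_zH_{\tilde\cA}c(\tilde K)\doteq\Phi^X_zc^X(\tilde K)\doteq c^X(K).\qedhere$$
\end{proof}

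\begin{proof}[Proof of Theorem \ref{thm:unique}]
We first show that the sign in $\mu(t)=\pm t^r$ is $+$. Take a once-punctured torus with a cut system $\cA=\{a,b\}$. Let $C$ be a simple closed curve in the class $h=t_at_b$, so that $\theta_\cA(h)=h^r$. Some diffeomorphism takes the core $t_a$ to $C$. It takes $\cA$ to a cut system $\cA'$ with $\theta_{\cA'}(h)=\mu(h)$.

Apply Proposition \ref{prop:general} and \eqref{eq:lutz}, with $K=\vac$, to both systems. We get
$$(h^r-1)\,c(K)\doteq c(K_C)\doteq(\mu(h)-1)\,c(K).$$
Since $c(K)$ is a basis element, $h^r-1\doteq\mu(h)-1$. The augmentation $\LL_\Sigma\to\Z$ now gives $\mu(1)=1$.

So $\theta_\cA(h)=h^r$ for every cut system and every class $h$, and Proposition \ref{prop:general} gives matchings with $\cX_r$ on all connected surfaces. If $\Sigma$ is disconnected, join its components in a tree by simple gluings. This morphism $g:\Sigma\to\Sigma'$ does not change $H_1$, and $(\Phi_g^X)^{-1}H_{\Sigma'}\Phi_g$ is a matching. By Lemma \ref{lem:rigid}(2), the matchings commute with elementary morphisms, and hence with all morphisms.
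\end{proof}

\subsection{Twisted sutured Floer homology}

\begin{proof}[Proof of Theorem \ref{thm:tw}]
By Theorems \ref{thm:input} and \ref{thm:unique}, the twisted Floer theory is equivalent to some $\cX_r$. Let $\xi_1$ and $\xi_2$ be the invariant contact structures on $S^1\times T^2$ whose dividing sets are two and four parallel copies of an essential curve $C$. Use coefficients in $\Z[t^{\pm1}]$, where $t=[S^1\times C]$. Then $\xi_2$ is obtained from $\xi_1$ by a full Lutz twist. Ghiggini and Honda show that $c(\xi_2)\doteq(t-1)c(\xi_1)$, and that $c(\xi_1)$ is not a torsion element \cite[Theorem 2, Proposition 9]{GH}.

Remove from $T^2$ a small disk centered on a curve common to the two dividing sets. Apply \eqref{eq:lutz} on the punctured torus, followed by the gluing map into $\widehat{HF}(-T^3;\Z[t^{\pm1}])$ of \cite[Theorem 12]{GH}. This gives $c(\xi_2)\doteq(t^r-1)c(\xi_1)$. Hence $r=\pm1$.

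Changing the sign of the identification $H_1(\Sigma)\cong H_2(S^1\times\Sigma)$ replaces $r$ by $-r$. We choose the sign for which $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
The fully twisted homology is free. By the universal coefficient spectral sequence, the homology with coefficients in $\kk$ is its tensor product with $\kk$. The contact classes correspond \cite[Lemma 10]{GH}. Now apply Theorem \ref{thm:tw} and Proposition \ref{prop:vanish}.
\end{proof}

\section{Integer Coefficients}\label{sec:Z}

In view of Theorem \ref{thm:input}, the following implies Theorem \ref{thm:Z}.

\begin{theorem}
Every integral sutured TQFT $V$ admits matchings $H_\Sigma$ with Fink's theory such that $H_{\Sigma'}\Phi_f=\pm\Phi^X_fH_\Sigma$ for every morphism $f$.
\end{theorem}

\begin{proof}
The modules $V(\Sigma)\otimes_\Z\LL_\Sigma$ form a twisted theory, equivalent to some $\cX_r$. In it, every contact element of degree $0$ is an integer multiple of $c(\vac)$, up to a unit. So $r=0$, by \eqref{eq:lutz}. Applying the augmentation gives matchings over $\Z$, which we use to identify $V$ with Fink's theory.

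On the summand of degree $d$ we now have $\Phi_f=\eps_f(d)\Phi_f^X$, with $\eps_f(d)=\pm1$. The function $\eps_f$ is defined on the degrees where $\Phi_f\neq0$, up to an overall sign. Where $\Phi_{gf}\ne0$, it satisfies
\begin{equation}\label{eq:cocycle}
\eps_{gf}(d)=\pm\,\eps_g(f(d))\,\eps_f(d),
\end{equation}
with a sign independent of $d$. Call $f$ \emph{strict} if $\eps_f$ is constant. We will change the matchings by a sign in each degree so that every morphism becomes strict.

By \eqref{eq:cocycle}, composites of strict morphisms are strict. If $gf$ and $g$ are strict and $\Phi_g$ is injective, then $f$ is strict. If $gf$ and $f$ are strict and $\Phi_f$ is an isomorphism, then $g$ is strict.

\emph{Step 1: disks.} For $N\ge2$, the map $U_1$ on $V(D_N)$ is non-zero between every two consecutive degrees. Adjust the matching so that $u_1$ is strict. We are still free to multiply it by $(-1)^{\deg}$. The map $U_{i+1}$ is non-zero only in degrees where $W_i\ne0$. So the relation $u_iu_{i+1}u_i=u_i$ shows inductively that $u_2,\dots,u_{2N}$ are strict.

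Choose a cup $b:D_N\to D_{N+1}$ with $bu_1=u_1b$. By \eqref{eq:cocycle}, $\eps_b(k)\eps_b(k+1)$ is independent of $k$. So $\eps_b$ is constant or alternating. Working upward in $N$, use the remaining freedom on $D_{N+1}$ to make $b$ strict.

Composing with a suitable $u_i$ moves the new chord one place along the boundary. Moving it once around the boundary rotates the source by two sutures. Thus all cups $D_N\to D_{N+1}$, precomposed with any diffeomorphism, are strict. It follows that diffeomorphisms of disks are strict. For $N=1$ there is only one degree, and nothing to prove.

\emph{Step 2: connected surfaces.} Let $\sigma:D\to\Sigma$ and $\sigma':D'\to\Sigma$ reglue two cut systems. We claim that $\eps_\sigma=\pm\eps_{\sigma'}$. Attach a square $Q$ to an edge of $\Sigma$, giving $\Sigma_+$, and extend the two morphisms to $\sigma_+$ and $\sigma'_+$.

Let $y$ be a vertex of $Q$ away from $\Sigma$. Both extensions commute with $u_y$, which is strict on disks. So $\eps_{\sigma_+}(k)\eps_{\sigma_+}(k+1)$ is determined, up to an overall sign, by $\eps_{u_y}$ on $\Sigma_+$. The same holds for $\sigma_+'$. Hence $\varphi=\eps_{\sigma_+}\eps_{\sigma'_+}$ is constant or alternating.

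Consider the morphism $Q\to\Sigma_+$ that fills $\Sigma$ with the vacuum. It factors through each of $\sigma_+$ and $\sigma_+'$ by a composite of cups between disks. So $\varphi(0)=\varphi(1)$, and $\varphi$ is constant.

Finally, filling $Q$ with a chord diagram gives a cup $b:\Sigma\to\Sigma_+$. We have $b\sigma=\sigma_+b_0$ and $b\sigma'=\sigma_+'b_0'$, for cups $b_0,b_0'$ between disks. The claim follows from \eqref{eq:cocycle}.

Adjust $H_\Sigma$ so that all such $\sigma$ are strict. Composing $\sigma$ with a diffeomorphism or a simple gluing of $\Sigma$ gives the regluing of another cut system. So these morphisms are strict. The relation $b\sigma=\sigma_+b_0$ shows that cups are strict too.

\emph{Step 3: disconnected surfaces.} Call a composite of simple gluings and diffeomorphisms a \emph{joining} if its target is connected. We claim that $\eps_g$ is the same, up to sign, for all joinings $g$ with source $\Sigma$.

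Let $b:\Sigma\to\Sigma_+$ insert many cups at a vertex of each component. The old edges survive. So $g$ extends to a joining $g_+$ with $g_+b=b'g$, where $b'$ is a composite of cups between connected surfaces.

Fix a joining $g_0$ of $\Sigma_+$ that uses only new edges, which touch neither each other nor any old edge. Then $g_+$ and $g_0$ can be performed in either order. Thus $hg_+=h'g_0$, where $h$ and $h'$ are composites of simple gluings between connected surfaces. By Step 2, $\eps_{g_+}=\pm\eps_{g_0}$. Hence $\eps_g(d)=\pm\eps_{g_0}(b(d))\eps_b(d)$, which proves the claim.

Adjust $H_\Sigma$ so that all joinings are strict. Composing with a joining shows that all diffeomorphisms and simple gluings are strict. The relation $g_+b=b'g$, for a single cup $b$, does the same for cups. A birth on a non-empty surface is undone by a simple gluing, and so is strict. Morphisms from $\emptyset$ are trivially strict.

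Lastly, let $f$ be a cap or a zip. The morphism $s$ of Lemma \ref{lem:quad} is strict, $fs=\id$, and every degree in which $\Phi_f\ne0$ is reached by $\Phi_s$. So $f$ is strict by \eqref{eq:cocycle}. This covers all elementary morphisms.
\end{proof}

\section{Circle Bundles and Weak Fillings}\label{sec:closed}

We now prove Theorem \ref{thm:closed}. The implication $(3)\Rightarrow(1)$ is the theorem of Ozsv\'ath and Szab\'o that a weakly fillable contact structure has non-zero twisted invariant \cite[Theorem 4.2]{OS}; see also \cite[Theorem 8, Lemma 10]{GH}.

\subsection{Vanishing}

\begin{proof}[Proof that $(1)\Rightarrow(2)$]
Suppose that a region $R$ contains no non-separating curve. Then $R$ is planar and $H_1(R)\to H_1(B)$ is zero. We show that $c(\xi_\Gamma)=0$.

Remove from $B$ a small disk centered on $\Gamma$. This leaves a sutured surface $\Sigma$ with one positive vertex $p$ and with $H_1(\Sigma)=H_1(B)$. Put $K=\Gamma\cap\Sigma$. Any dividing set $K'$ on $\Sigma$ closes up to a multicurve $\Gamma'$ on $B$. By \cite[Theorem 12]{GH} there is a linear map
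$$\Psi:V(\Sigma)\to\widehat{HF}(-Y;\Z[H_2(Y)])$$
with $\Psi c(K')\doteq c(\xi_{\Gamma'})$ for all $K'$. Here $V$ is the twisted Floer theory, which we identify with $\cX_1$.

Suppose first that some component of $\Gamma$ does not lie in $\partial R$. Center the disk on that component. Then $R$ is isolated, so $c(K)=0$ by Corollary \ref{cor:vanish}, and $c(\xi_\Gamma)=0$.

Otherwise $\Gamma=\partial R$. By hypothesis $R$ is then not a disk, so it has $k\ge2$ boundary circles. Reversing the orientations of both base and fiber if necessary, we may assume that $R$ is positive. It is the only positive region, and the local system is trivial on it. So $c(K)$ has degree $k-1\geq1$, and $\iota_pc(K)=0$.

The complex $(\Lambda H_1(\Sigma,p;\LL_\Sigma),\iota_p)$ is the Koszul complex of the regular sequence $(t_i-1)$, where $(t_i)$ is a basis of $H_1(\Sigma)$. It is exact in positive degrees, so $c(K)$ lies in the image of $\iota_p$.

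For the morphism $u_p$, the surface $P$ consists of two half-disks, and Definition \ref{defi:X} gives $\Phi^X_{u_p}\doteq\iota_p$. So $c(K)$ is a linear combination of elements $c(u_p(K'))$. The closure of $u_p(K')$ in $B$ has a disk region around $p$, and at least one curve besides the boundary of that disk. By the first case, $\Psi$ kills each $c(u_p(K'))$. Hence $c(\xi_\Gamma)=0$.
\end{proof}

\subsection{Constructing fillings}

We use the method of Eliashberg and Thurston \cite{ET}: we find one closed $2$-form that dominates both $\xi_\Gamma$ and a negative contact structure.

Let $\Theta$ be a connection form on $Y$ and $\Omega$ an area form on $B$, with $Y$ oriented by $\Theta\wedge\Omega$. For a function $f$ and a vector field $v$ on $B$, the form $\lambda=f\Theta+i_v\Omega$ satisfies
\begin{equation}\label{eq:contact}
\lambda\wedge d\lambda=\big(f\dv_\Omega v-v(f)\big)\,\Theta\wedge\Omega+f^2\,\Theta\wedge d\Theta.
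\end{equation}
We also need Giroux's convexity criterion \cite[\S II.2]{Giroux}: if $v$ is Morse--Smale and has non-zero divergence at its zeros, then $f\dv_\Omega v-v(f)>0$ for some function $f$.

\begin{proof}[Proof that $(2)\Rightarrow(3)$]
Choose a non-separating curve $C_R$ in each region $R$. Every component of $\overline R\setminus C_R$ meets $\Gamma$. So there is a function $h$ on $B$ with the following properties.
\begin{itemize}
\item It vanishes exactly on $\Gamma$, transversely, and has the sign of each region.
\item It equals $\pm(1-y^2)$ in annular coordinates $(x,y)$ about each $C_R=\{y=0\}$.
\item Its other critical points are non-degenerate saddles.
\end{itemize}
Choose a closed $1$-form $\eta_0$ with non-zero period on every $C_R$. We may assume that it vanishes near the saddles, and that it is a positive constant multiple of $dx$ near each $C_R$.

Next choose a vector field $v$ with $v(h)<0$ off the critical set. Near $C_R$ take $v=-\partial_x\pm y\partial_y$, with the sign of $R$. Near a saddle, where $h=h_0+x^2-y^2$, take $v=-ax\partial_x+by\partial_y$, with $a,b>0$ and $b-a$ of the same sign as $h_0$.

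Choose $v'$ in the same way, but with $b-a$ of the opposite sign at every saddle. Perturb $v'$ away from the critical set to remove saddle connections. It is then Morse--Smale.

For large $M$, the closed form $\eta=\eta_0+M\,dh$ satisfies $\eta(v)<0$ and $\eta(v')<0$ everywhere except at the saddles. Near the critical set this follows from the local models, and elsewhere $M\,dh$ dominates.

Let $\Omega_0$ be an area form that is standard in the chosen coordinates, and put $\Omega=e^{-\kappa h^2}\Omega_0$. Then
$$h\dv_\Omega v-v(h)=h\dv_{\Omega_0}v-(1+2\kappa h^2)\,v(h).$$
This is positive near the critical set and near $\Gamma$, uniformly in $\kappa\ge0$. So it is positive everywhere for large $\kappa$. Fix such a $\kappa$.

Giroux's criterion gives a function $g$ with $g\dv_\Omega v'-v'(g)>0$. At a saddle $g$ has the sign of $\dv v'$, so $gh<0$ there. By \eqref{eq:contact}, for small $\delta>0$ the forms
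$$\lambda=\delta h\,\Theta+i_v\Omega,\qquad\lambda'=-\delta g\,\Theta+i_{v'}\Omega$$
are a positive and a negative contact form, respectively. The first is invariant and vanishes on the fibers exactly over $\Gamma$, so it defines $\xi_\Gamma$.

The form $\omega=\eta\wedge\Theta+\eps h\,\Omega$ is closed, because $\eta\wedge d\Theta$ is a $3$-form pulled back from $B$. We compute
$$\lambda\wedge\omega=\big(\eps\delta h^2-\eta(v)\big)\,\Theta\wedge\Omega,\qquad
\lambda'\wedge\omega=\big(-\eps\delta gh-\eta(v')\big)\,\Theta\wedge\Omega.$$
Both are positive for small $\eps>0$.

Now let $s$ be the coordinate on $[-1,1]$. For small $\eps'>0$, the form $\omega+\eps'\,d(s\lambda)$ is symplectic on $[-1,1]\times Y$. It weakly fills the disjoint union of $(Y,\ker\lambda)$ and $(-Y,\ker(-\lambda'))$. A weakly convex boundary component can always be capped off symplectically \cite{El, Et}. Capping the second component gives a weak filling of $(Y,\xi_\Gamma)$.
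\end{proof}

\begin{thebibliography}{99}

\bibitem{El} Y. Eliashberg, \emph{A few remarks about symplectic filling.} Geom. Topol. 8 (2004), 277--293.

\bibitem{ET} Y. Eliashberg, W. Thurston, \emph{Confoliations.} University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{Et} J. Etnyre, \emph{On symplectic fillings.} Algebr. Geom. Topol. 4 (2004), 73--80.

\bibitem{Fink} E. Fink, \emph{Combinatorial sutured TQFT as exterior algebra.} arXiv:1210.0238, 2012.

\bibitem{FM} V. Florens, G. Massuyeau, \emph{A functorial extension of the abelian Reidemeister torsions of three-manifolds.} Enseign. Math. 61 (2015), 161--210.

\bibitem{GH} P. Ghiggini, K. Honda, \emph{Giroux torsion and twisted coefficients.} arXiv:0804.1568, 2008.

\bibitem{Giroux} E. Giroux, \emph{Convexit\'e en topologie de contact.} Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT.} arXiv:0807.2431, 2008.

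\bibitem{LVW} S. Lisi, J. Van Horn-Morris, C. Wendl, \emph{On symplectic fillings of spinal open book decompositions II: Holomorphic curves and classification.} arXiv:2010.16330, 2020.

\bibitem{Lutz} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois.} Ann. Inst. Fourier 27 (1977), no. 3, 1--15.

\bibitem{MR} A. Manion, E. Rutter, \emph{A symmetric monoidal Frohman--Nicas TQFT for sutured manifolds.} arXiv:2602.13552, 2026.

\bibitem{Massot} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants.} Math. Ann. 353 (2012), 1351--1376.

\bibitem{M1} D. Mathews, \emph{Sutured Floer homology, sutured TQFT and noncommutative QFT.} Algebr. Geom. Topol. 11 (2011), 2681--2739.

\bibitem{M2} D. Mathews, \emph{Sutured TQFT, torsion, and tori.} arXiv:1102.3450, 2011.

\bibitem{M3} D. Mathews, \emph{Itsy bitsy topological field theory.} arXiv:1201.4584, 2012.

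\bibitem{M4} D. Mathews, \emph{Twisty itsy bitsy topological field theory.} arXiv:1401.6263, 2014.

\bibitem{NW} K. Niederkr\"uger, C. Wendl, \emph{Weak symplectic fillings and holomorphic curves.} Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 801--853.

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and genus bounds.} Geom. Topol. 8 (2004), 311--334.

\end{thebibliography}
\end{document}
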